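\documentclass[10pt,a4paper,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate,xspace,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\capped}[2]{\lfloor #1 \rfloor_{#2}}
\newcommand{\add}{\mathbf{add}\ }
\newcommand{\For}{\mathrm{For}}
\newcommand{\nl}{\textsc{NL}\xspace}
\newcommand{\nctwo}{\textsc{NC}$^2$\xspace}
\newcommand{\conp}{\textsc{coNP}\xspace}
\newcommand{\pspace}{\textsc{PSpace}\xspace}
\newcommand{\expspace}{\textsc{ExpSpace}\xspace}
\newcommand{\ackermann}{\textsc{Ackermann}\xspace}

\title{Universality of Unambiguous VASS\\ by Deleting One Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Czerwi\'nski, Figueira and Hofman proved that universality is
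\expspace-complete for unambiguous Vector Addition Systems with States
accepting by final states. We give a simpler proof of their theorem,
including its bounds in fixed dimension. Their structural analysis of
reachable configurations is replaced by one extremal argument: take a shortest
accepting run on which some counter falls very far, and delete a loop before
the fall. The resulting word is rejected. The same argument shows that a
shortest rejected word has at most doubly exponential length.
\end{abstract}

\section{Introduction}

An automaton is \emph{unambiguous} if no word has two accepting runs. Such an
automaton may still guess, but some questions about its language become almost
as easy as in the deterministic case. The standard example is
\emph{universality}, which asks whether every word is accepted. For
unambiguous finite automata one can count runs instead of words. This brings
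the problem from \pspace down to polynomial time~\cite{SH85}, and further to
\nctwo~\cite{Tzeng96}.

For Vector Addition Systems with States (VASS) the gain is much larger.
Universality is decidable~\cite{JEM99}, but \ackermann-hard already with one
counter~\cite{HT14}. Czerwi\'nski, Figueira and Hofman~\cite{CFH20} showed
that for unambiguous VASS it is \expspace-complete. Later work has treated
parametrized universality for one counter~\cite{ABHT20}, as well as inclusion,
equivalence~\cite{CH25} and regularity~\cite{CO25} under bounded ambiguity.
The inclusion algorithm of~\cite{CH25} also decides universality, but it goes
through VASS reachability and does not give the \expspace bound. We know of no
proof of that bound other than the original one.

The algorithm of~\cite{CFH20} is simple: cap all counters at a doubly
exponential value $C$ and test the resulting finite automaton. The difficulty
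lies in its correctness, that is, in showing that no counter falls by more
than $C$ along an accepting run of a universal unambiguous VASS. The original
proof first establishes a structure lemma: any two reachable configurations
that agree up to a certain threshold have the same accepting runs. This takes
a case distinction, with a different product VASS for each case. A pumping
argument then shows that counters cannot decrease between two such
configurations of an accepting run. Finally, a counting argument bounds the
fall.

\paragraph*{Our contribution}
We bound the fall directly, with no structure lemma, no case distinction and
no pumping. Take a shortest accepting run with a large fall, and delete a
suitable loop before the fall. The new path is shorter and still has the fall,
so it is not a run. Hence any accepting run over its word is a
\emph{different} path, and one application of Rackoff's bound would turn the
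two paths into two accepting runs over a common word. This is
Lemma~\ref{lem:main}. Since deleting a loop never lengthens a word, we also
obtain a doubly exponential bound on the shortest rejected word, which is not
stated in~\cite{CFH20}.

What is new is the extremal argument. The capped automaton, the comparison of
configurations up to a threshold, and the idea of applying Rackoff's bound to
a product of the VASS with itself all come from~\cite{CFH20}. So do the ideas
of the lower bounds. One of these rests on the observation, made there, that
Lipton's construction~\cite{Lipton76} is unambiguous. We write out a compact
version of that construction so that this can be checked. No result
of~\cite{CFH20} is assumed.

\section{Preliminaries}

For $\bar x \in \N^d$ and $N \in \N$, let $\capped{\bar x}{N}$ be the vector
obtained from $\bar x$ by replacing all entries greater than $N$ with $N$.

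A \emph{$d$-VASS} $V$ consists of a finite alphabet $\Sigma$, a finite set of
states $Q$, an initial state $q_0$, a set of final states $F$, and a finite
set of transitions $(p,a,\bar v,q)$ with $p,q \in Q$,
$a \in \Sigma \cup \{\eps\}$ and $\bar v \in \Z^d$. Its \emph{norm} is the
largest absolute value of an entry of these vectors. A \emph{path} is a
sequence of transitions, each starting in the state where the previous one
ends. It \emph{reads} the concatenation of its labels, its \emph{effect} is
the sum of its vectors, and its \emph{length} is the number of its
transitions.

A \emph{configuration} $q(\bar x)$ is a state together with a vector
$\bar x \in \N^d$ of counter values. A path starting in $q$ is a \emph{run
from $q(\bar x)$} if adding the effect of any of its prefixes to $\bar x$
gives a vector in $\N^d$. The run is \emph{accepting} if it ends in $F$. When
no configuration is mentioned, runs start from the initial configuration
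$q_0(\bar 0)$. A word is \emph{accepted} if some accepting run reads it, and
\emph{rejected} otherwise. The VASS is \emph{unambiguous} if every word has at
most one accepting run, and \emph{universal} if every word has at least one.
A finite automaton is a $0$-VASS.

The upper bounds use two classical tools. The first is Rackoff's bound. We
recall its proof in order to fix the constants.

\begin{proposition}[Rackoff~\cite{Rackoff78}]\label{prop:rackoff}
Consider a $k$-VASS with at most $s$ states and norm at most $s$, where
$s \geq 2$, and let $b_k = s^{(k+2)!}$. If there is an accepting run from
$q(\bar y)$, then there is one of length less than $b_k/s$. Such a run is also
an accepting run from every $q(\bar x)$ with
$\capped{\bar x}{b_k} = \capped{\bar y}{b_k}$.
\end{proposition}
\begin{proof}
The last claim holds because such a run changes each counter by less than
$b_k$ at every moment. We prove the length bound by induction on $k$. For
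$k=0$, take a path that repeats no state.

Let $k>0$ and $b = b_{k-1} \geq s^2$. A shortest accepting run repeats no
configuration. So within $sb^k$ steps it either ends or reaches a
configuration in which some counter is at least $b$. In the latter case,
ignore that counter and use the induction hypothesis to finish in fewer than
$b/s$ further steps. These steps cannot make the ignored counter negative.
Either way the length is less than $sb^k + b/s \leq b^{k+2}/s = b_k/s$.
\qed
\end{proof}

The second is Tzeng's theorem~\cite{Tzeng96}: one can decide in \nctwo whether
two finite automata without $\eps$-transitions have the same number of
accepting runs on every word. We use it in the following form.

\begin{proposition}\label{prop:ufa}
Universality of unambiguous finite automata, with $\eps$-transitions allowed,
is in \nctwo, and hence in $\mathrm{DSPACE}(\log^2 n)$.
\end{proposition}
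\begin{proof}
Remove $\eps$-transitions as usual. Put an $a$-transition from $p$ to $q$ if
some $\eps$-transitions followed by an $a$-transition lead from $p$ to $q$,
and make $p$ final if $\eps$-transitions lead from $p$ to a final state. This
is graph reachability, so it can be done in \nctwo. It preserves the language.
It also preserves unambiguity, as different new runs expand to different old
runs. Now compare the result with the one-state universal automaton by Tzeng's
theorem. The space bound holds for all of \nctwo~\cite{Borodin77}.
\qed
\end{proof}

\section{Results}

We prove the universality theorem of~\cite{CFH20} in full. The encoding refers
to the numbers occurring in transitions.

\begin{theorem}[\cite{CFH20}]\label{thm:main}
Universality of unambiguous VASS is
\begin{enumerate}[(i)]
\item \expspace-complete, under unary as well as binary encoding;
\item in \nctwo and \nl-hard in each fixed dimension $d \geq 1$, under unary
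  encoding;
\item \pspace-complete in each fixed dimension $d \geq 2$, under binary
  encoding;
\item \conp-hard in dimension $1$, under binary encoding.
\end{enumerate}
\end{theorem}

\paragraph*{Organization}
The three upper bounds are proved together in Proposition~\ref{prop:upper}.
The lower bound of item~(i) is Proposition~\ref{prop:expspace-hard}, those of
items~(ii) and~(iii) form Proposition~\ref{prop:pspace-hard}, and item~(iv) is
Proposition~\ref{prop:conp-hard}.

\section{Testing for Universality}

\subsection{Upper bounds}

\begin{proposition}[Theorem~\ref{thm:main}(i)--(iii), upper bounds]
\label{prop:upper}
Universality of unambiguous VASS is in \expspace. In fixed dimension it is in
\pspace under binary encoding, and in \nctwo under unary encoding.
\end{proposition}

Fix an unambiguous $d$-VASS $V$ with $d \geq 1$, with $n$ states and with norm
$M$. Let
\[
  s = 6n^2 + M, \qquad B = s^{(2d+2)!}, \qquad C = s^2 (B+1)^d .
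\]
Call a path \emph{deep} if some infix of it has effect less than $-C$ on some
counter. We show that a deep accepting run yields a rejected word, and that
all other accepting runs survive when the counters are capped at $C$.

We need the usual product that looks for two different runs over one word. Two
paths of $V$ reading the same word can be written as the two rows of a
\emph{table}. The transitions reading the $i$-th letter share a column.
Between letters, and at both ends of the word, the $\eps$-transitions of the
two paths are paired from left to right, and the shorter sequence is completed
with blanks. The paths differ if and only if some column has two different
entries.

Let $W$ be the $2d$-VASS that generates tables column by column. The upper
entry acts on the first $d$ counters and the lower entry on the other $d$;
blanks have no effect. A state of $W$ records the current states of both rows,
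which row (if any) must stay blank until the next letter, and whether the rows
have already differed. Both rows start in $q_0$, and $W$ accepts when both are
in $F$ and have differed. Thus $W$ has at most $6n^2$ states and norm at most
$M$, so Proposition~\ref{prop:rackoff} applies to it with $b_{2d}=B$. Since
$V$ is unambiguous,
\begin{equation}\label{eq:empty}
  \text{$W$ has no accepting run from its initial configuration.}
\end{equation}

\begin{lemma}\label{lem:main}
If a deep accepting run of $V$ reads $w$, then $V$ rejects some word of length
at most $|w|$.
\end{lemma}
\begin{proof}
Among the deep accepting runs that read at most $|w|$ letters, let $\rho$ be a
shortest one. Fix an infix of $\rho$ that lowers some counter by more than
$C$. This counter exceeds $C$ when the infix begins, so the infix is preceded
by more than $C/s \geq n(B+1)^d$ transitions. By the pigeonhole principle we
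can write $\rho = \alpha\lambda\beta$, where $\lambda$ is nonempty, $\beta$
contains the infix, and
\[
  q_0(\bar 0) \trans{\alpha} q(\bar x) \trans{\lambda} q(\bar y)
  \qquad\text{with}\qquad \capped{\bar x}{B} = \capped{\bar y}{B}.
\]
The path $\alpha\beta$ leads from $q_0$ to $F$, is deep, reads at most $|w|$
letters, and is shorter than $\rho$. By the choice of $\rho$, it is not a run.
We claim that $V$ rejects the word read by $\alpha\beta$.

Suppose that an accepting run $\gamma$ reads this word. Then
$\gamma \neq \alpha\beta$, so the table with upper row $\alpha\beta$ and lower
row $\gamma$ is a path of $W$ from the initial state to a final one. Split it
where the upper row has just completed $\alpha$. Let $r$ be the state of $W$
at this point, and $\bar z$ the counter values of $\gamma$. The left part is a
run of $W$ from the initial configuration to $r(\bar x,\bar z)$. The right
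part is an accepting run from $r(\bar y,\bar z)$, because $\beta$ is a run
from $q(\bar y)$. By Proposition~\ref{prop:rackoff} there is also an accepting
run from $r(\bar x,\bar z)$. Appending it to the left part
contradicts~\eqref{eq:empty}.
\qed
\end{proof}

Let $\A$ be the finite automaton that simulates $V$ with counters capped at
$C$. It has the $m = n(C+1)^d$ states $q(\bar x)$ with $q \in Q$ and
$\bar x \in \{0,\dots,C\}^d$. The initial state is $q_0(\bar 0)$, and
$q(\bar x)$ is final if $q \in F$. There is a transition
$p(\bar x) \trans{a} q(\capped{\bar x + \bar v}{C})$ whenever $(p,a,\bar v,q)$
is a transition of $V$ and $\bar x + \bar v \in \N^d$.

\begin{lemma}\label{lem:cap}
The automaton $\A$ is unambiguous and accepts only words accepted by $V$. If
$\A$ rejects $w$, then $V$ rejects some word of length at most $|w|$.
\end{lemma}
\begin{proof}
Every accepting run of $\A$ arises from a path of $V$, and is determined by
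that path. Capped values never exceed the true ones, so the path is an
accepting run of $V$. This proves the first sentence.

Next, execute with capping an accepting run of $V$ that is not deep. Consider
the value that a step produces on a counter, before the cap is applied. If the
cap has never lowered this counter, it is the true value. Otherwise it is $C$
plus the effect of the infix executed since the cap last did so. In both cases
it is non-negative, so we obtain an accepting run of $\A$. Therefore, if $\A$
rejects $w$, then either $V$ rejects $w$ too, or $V$ accepts $w$ by a deep run
and Lemma~\ref{lem:main} applies.
\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:upper}]
By Lemma~\ref{lem:cap}, $V$ is universal if and only if the unambiguous finite
automaton $\A$ is. Let $\ell$ be the size of the input. We can output $\A$
using work space $O(\log m + \log \ell)$, and
\[
  \log m = O\bigl(d^2\,(2d+2)!\,\log s\bigr).
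\]
This is at most exponential in $\ell$. It is $O(\ell)$ for fixed $d$, and
$O(\log \ell)$ for fixed $d$ and unary encoding. In the last case we have a
logarithmic-space reduction to the problem of Proposition~\ref{prop:ufa},
which gives \nctwo. In the other two cases we run the space-bounded algorithm
of that proposition on $\A$, recomputing each bit of $\A$ when it is needed.
This takes space $O((\log m + \log \ell)^2)$, which gives \expspace and
\pspace respectively.
\qed
\end{proof}

The following by-product is not needed for Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:short}
If $V$ is not universal, then it rejects a word of length at most $m$, where
$m = (6n^2+M)^{2^{O(d\log (d+1))}}$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:cap}, $\A$ is not universal. Remove its $\eps$-transitions
as in Proposition~\ref{prop:ufa}, and let $f(w)$ be $1$ minus the number of
accepting runs over $w$. Then $f$ is a nonzero function computed by a
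$\mathbb{Q}$-weighted automaton with $m+1$ states. Any such function is
nonzero on a word of length at most $m$~\cite{Schutzenberger61}. This word is
rejected by $\A$, and we apply Lemma~\ref{lem:cap} again.
\qed
\end{proof}

\subsection{Lower bounds}

\begin{proposition}[Theorem~\ref{thm:main}(i), lower bound]
\label{prop:expspace-hard}
Universality is \expspace-hard for unambiguous VASS of norm $1$ over a
one-letter alphabet.
\end{proposition}
\begin{proof}
A deterministic counter machine has one halting instruction, and otherwise
instructions of the forms ``increment $z$ and go to $i$'' and ``if $z=0$ go to
$i$, else decrement $z$ and go to $j$''. Given such a machine and a number $t$
in unary, it is \expspace-hard to decide whether the machine, started with
zero counters, halts without any counter exceeding $2^{2^t}$
(see~\cite{FMR68,Esparza98}). We simulate the machine by Lipton's repeated
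squaring~\cite{Lipton76}, written as a program in the manner of
Esparza~\cite{Esparza98}.

Let $N_k = 2^{2^k}$. For each $k<t$ take four auxiliary counters
$x_k,x'_k,y_k,y'_k$, said to be of level $k$. We identify each counter with
its unit vector. The command $\add \bar v$ blocks if it would make a counter
negative, and $\mathbf{loop}$ repeats its body any number of times. Define
\begin{align*}
  P_0(\bar v) &:\quad \add \bar v;\ \add \bar v \\
  \For_k(z)\{S\} &:\quad P_k(z');\
     \mathbf{loop}\ \{\, \add (z-z');\ S \,\};\ P_k(-z) \\
  P_{k+1}(\bar v) &:\quad \For_k(x_k)\{\, \For_k(y_k)\{\, \add \bar v \,\}\,\}.
\end{align*}
We claim that $P_k(\bar v)$ behaves like the single command $\add N_k\bar v$,
provided that $\bar v$ and the starting valuation $\bar u$ are zero on all
levels below $k$. That is, if $\bar u + N_k \bar v$ is non-negative then there
is exactly one complete execution, and it ends in this valuation; otherwise
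there is none.

This is clear for $k=0$. Assume it for $k$, and consider $\For_k(z)\{S\}$
inside $P_{k+1}(\bar v)$, started with $z=z'=0$. The body $S$ touches neither
$z$ nor $z'$. The first call sets $z'$ to $N_k$, so the loop is repeated at
most $N_k$ times. The last call requires $z \geq N_k$, so the loop is repeated
exactly $N_k$ times, and at the end $z=z'=0$ again. Hence the only way to
complete $P_{k+1}(\bar v)$ is to execute $\add \bar v$ exactly
$N_k^2 = N_{k+1}$ times. This succeeds if and only if
$\bar u + N_{k+1}\bar v$ is non-negative, which proves the claim.

Give each counter $z$ of the machine a partner $z'$, initialized by $P_t(z')$.
The simulation keeps $z+z'=N_t$ between instructions. An increment becomes
$\add (z-z')$, which blocks exactly when $z$ would exceed $N_t$. A test
becomes a choice between $P_t(-z');P_t(z')$, which can be completed exactly
when $z=0$, and $\add (z'-z)$, which can be completed exactly when $z>0$. So
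the program has one halting execution if the machine halts within the bound,
and none otherwise.

Only polynomially many procedures $P_k(\bar v)$ occur: four for each $k<t$,
and two per machine counter for $k=t$. Our VASS contains one copy of each.
Every call site has a fresh counter, which is incremented by the call and
decremented by the return to that site. No procedure is entered again while it
is running, so only the correct return is enabled. Runs of the VASS therefore
correspond bijectively to executions of the program. Let all these transitions
read $\eps$. Make the halting instruction the only final state, and give it a
self-loop reading $a$ with effect $\bar 0$. If the machine halts within the
bound, every word of $a^*$ has exactly one accepting run. Otherwise no word is
accepted.
\qed
\end{proof}

\begin{proposition}[Theorem~\ref{thm:main}(ii) and (iii), lower bounds]
\label{prop:pspace-hard}
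Universality of unambiguous $d$-VASS is \pspace-hard for $d \geq 2$ under
binary encoding, and \nl-hard for every $d$ under unary encoding.
\end{proposition}
\begin{proof}
Fearnley and Jurdzi\'nski~\cite{FJ15} proved the following problem
\pspace-complete. Given $N$, a directed graph with integer edge weights in
$[-N,N]$, all written in binary, and vertices $p$ and $f$, is there a path
from $p$ to $f$ all of whose prefixes have weight in $[0,N]$? Their
formulation also has guards on the accumulated weight $x$ and a target value
for it. Both can be expressed here: consecutive edges of weights $-g$ and $g$
test $x \geq g$, while weights $N-g$ and $g-N$ test $x \leq g$.

We build a $2$-VASS whose letters are the edges. Its states are the vertices,
a state $\top$, and a fresh initial state with a single $\eps$-transition to
$p$, of effect $(0,N)$. For an edge $e$ from $q$ to $r$ of weight $h$, there
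are three transitions from $q$ reading $e$:
\[
\begin{array}{c@{\qquad}c@{\qquad}c}
  \text{target} & \text{effect} & \text{enabled in $q(x,N-x)$ iff} \\ \hline
  r    & (h,\,-h)         & 0 \leq x+h \leq N \\
  \top & (-(N-h+1),\,0)   & x+h > N \\
  \top & (0,\,-(N+h+1))   & x+h < 0
\end{array}
\]
From a vertex $q$, each edge not starting in $q$ leads to $\top$ with effect
$\bar 0$. The state $\top$ loops on all letters with effect $\bar 0$. All
states are final except $f$ and the initial one.

The counters sum to $N$ whenever the state is a vertex. So after the initial
transition every word has exactly one run, and the VASS is unambiguous. A word
is rejected if and only if it is a path from $p$ to $f$ that stays within
$[0,N]$. As \pspace is closed under complement, this proves the first claim
for $d=2$. For larger $d$, add unused counters.

If $N=0$, the counters are never used. We can drop them, together with the
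transitions in the last two rows above. This gives a logarithmic-space
reduction from directed non-reachability, which is \nl-complete, to
universality of unambiguous finite automata. The second claim follows.
\qed
\end{proof}

\begin{proposition}[Theorem~\ref{thm:main}(iv)]\label{prop:conp-hard}
Universality of unambiguous $1$-VASS is \conp-hard under binary encoding.
\end{proposition}
\begin{proof}
Take natural numbers $n_1,\dots,n_k$ with sum $N$ and a target $T \leq N$, all
in binary. For $w \in \{0,1\}^k$ let $S_w$ be the sum of those $n_i$ for which
the $i$-th letter of $w$ is $1$. Deciding whether $S_w=T$ for some $w$ is the
\textsc{NP}-complete \textsc{Subset Sum} problem~\cite{Karp72}.

Our $1$-VASS over $\{0,1\}$ begins by choosing one of three deterministic
components with an $\eps$-transition. The first accepts the words of length
other than $k$. The second reads $k$ letters, adds $n_i$ if the $i$-th letter
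is $1$, and then subtracts $T+1$ on an $\eps$-transition to its only final
state. It accepts $w$ exactly when $S_w>T$. The third does the same, but adds
$n_i$ if the $i$-th letter is $0$ and subtracts $N-T+1$. It accepts $w$
exactly when $S_w<T$. The three languages are disjoint, so the VASS is
unambiguous. It rejects precisely the words $w \in \{0,1\}^k$ with $S_w=T$.
\qed
\end{proof}

\section{Discussion}

Lemma~\ref{lem:main} makes no claim about arbitrary reachable configurations.
It examines one run and one shortening of that run, and it needs to know only
whether a single word is accepted. For this reason it also applies to VASS
that are not universal. By Lemma~\ref{lem:cap}, capping the counters of any
unambiguous VASS at $C$ preserves the length of a shortest rejected word,
although it may change the language.

We have not addressed the questions left open in~\cite{CFH20}. These include
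the exact complexity in dimension one under binary encoding, and whether
\expspace-hardness holds without $\eps$-transitions.

\begin{thebibliography}{99}

\bibitem{ABHT20}
S.~Almagor, U.~Boker, P.~Hofman, P.~Totzke.
Parametrized universality problems for one-counter nets.
CONCUR 2020. arXiv:2005.03435.

\bibitem{Borodin77}
A.~Borodin.
On relating time and space to size and depth.
\emph{SIAM J. Comput.} 6(4):733--744, 1977.

\bibitem{CFH20}
W.~Czerwi\'nski, D.~Figueira, P.~Hofman.
Universality problem for unambiguous VASS.
CONCUR 2020, LIPIcs 171, 36:1--36:15. arXiv:2007.10907.

\bibitem{CH25}
W.~Czerwi\'nski, P.~Hofman.
Language inclusion for boundedly-ambiguous vector addition systems is
decidable.
\emph{Log. Methods Comput. Sci.} 21(1):27:1--27:27, 2025.

\bibitem{CO25}
W.~Czerwi\'nski, {\L}.~Orlikowski.
Languages of boundedly-ambiguous vector addition systems with states.
CONCUR 2025, LIPIcs 348, article 13. arXiv:2504.07669.

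\bibitem{Esparza98}
J.~Esparza.
Decidability and complexity of Petri net problems -- an introduction.
\emph{Lectures on Petri Nets I}, LNCS 1491, 374--428, 1998.

\bibitem{FJ15}
J.~Fearnley, M.~Jurdzi\'nski.
Reachability in two-clock timed automata is PSPACE-complete.
\emph{Inf. Comput.} 243:26--36, 2015.

\bibitem{FMR68}
P.~C. Fischer, A.~R. Meyer, A.~L. Rosenberg.
Counter machines and counter languages.
\emph{Math. Systems Theory} 2(3):265--283, 1968.

\bibitem{HT14}
P.~Hofman, P.~Totzke.
Trace inclusion for one-counter nets revisited.
RP 2014, LNCS 8762, 151--162.

\bibitem{JEM99}
P.~Jan\v{c}ar, J.~Esparza, F.~Moller.
Petri nets and regular processes.
\emph{J. Comput. Syst. Sci.} 59(3):476--503, 1999.

\bibitem{Karp72}
R.~M. Karp.
Reducibility among combinatorial problems.
\emph{Complexity of Computer Computations}, 85--103, 1972.

\bibitem{Lipton76}
R.~J. Lipton.
The reachability problem requires exponential space.
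Technical Report 62, Yale University, 1976.

\bibitem{Rackoff78}
C.~Rackoff.
The covering and boundedness problems for vector addition systems.
\emph{Theor. Comput. Sci.} 6:223--231, 1978.

\bibitem{Schutzenberger61}
M.-P. Sch\"utzenberger.
On the definition of a family of automata.
\emph{Inf. Control} 4:245--270, 1961.

\bibitem{SH85}
R.~E. Stearns, H.~B. Hunt III.
On the equivalence and containment problems for unambiguous regular
expressions, regular grammars and finite automata.
\emph{SIAM J. Comput.} 14(3):598--611, 1985.

\bibitem{Tzeng96}
W.-G. Tzeng.
On path equivalence of nondeterministic finite automata.
\emph{Inf. Process. Lett.} 58(1):43--46, 1996.

\end{thebibliography}
\end{document}
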